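\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\large\bfseries Quasi-Stationary Distributions and Yaglom Limits of\\
Branching Random Walks in Space-Time Random Environments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

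\begin{quote}
\noindent\textit{Abstract:} We study a branching random walk on $\Z^d$ whose
offspring laws are i.i.d.\ in space and time, viewed modulo translations and
conditioned on survival. The free energy of the associated directed polymer is
assumed negative and, if $d\ge3$, smaller than its annealed value. We show that
the quasi-stationary distributions form a one-parameter family, indexed by the
fractional moment exponents of the polymer. The Yaglom limit exists and is the
same for all initial configurations, in the weakly, intermediately and strongly
subcritical regimes alike. For initial laws whose diameter has all moments, we
find necessary and sufficient conditions for attraction to each
quasi-stationary distribution. No non-lattice condition is imposed on the
environment.

\medskip
\noindent\textit{2020 Mathematics Subject Classification:}
Primary 60J80; Secondary 60K37, 60J10, 82D60.
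\end{quote}

\section{Introduction and main results}

\subsection{Background}

Let $(\eta_n)$ be a Markov chain on a countable set $\mathcal X$, killed at an
almost surely finite time $\tau$, and let $(P_n^0)$ be its sub-Markov
semigroup. For an initial law $\mu$, write
\[
 \mu_n:=\P_\mu(\eta_n\in\cdot\mid\tau>n).
\]
A probability measure $\nu$ is a quasi-stationary distribution (QSD) if
$\nu P_1^0=\rho\nu$ for some $\rho>0$, which we call its survival factor. Its
domain of attraction is the set of $\mu$ for which $\mu_n\to\nu$ in total
variation. A limit obtained from a point mass is called a Yaglom limit. Three
basic questions are whether the Yaglom limit exists, what the QSDs are, and
which initial laws each of them attracts.

For the subcritical Galton--Watson process, the conditional limit is due to
Yaglom \cite{Yag47}, a continuum of QSDs to Seneta and Vere-Jones
\cite{SVJ66}, and the full list to Maillard \cite{Mai18}. When the offspring
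law varies randomly in time, there are three subcritical regimes. Conditional
limits in these regimes were obtained by Geiger, Kersting and Vatutin
\cite{GKV03}. Bansaye \cite{Ban09} showed that the limit does not depend on the
initial population in the strongly and intermediately subcritical regimes, and
left the weakly subcritical regime undecided. For stable continuous-state
branching processes in a Brownian environment, Li \cite{Li26} classified the
QSDs and described their domains of attraction by the logarithmic tail
exponent of the initial law. That model is one-dimensional and explicitly
solvable. With finitely many types, a conditional limit theorem is known in the
strongly subcritical regime \cite{VD20}, and estimates of the survival
probability in the weakly subcritical one \cite{PP23}.

A spatial population has to be viewed modulo translations. In a constant
environment, space leads to uniqueness. The subcritical contact process has a
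Yaglom limit \cite{FKM96,SS14} and no other QSD \cite{AGR20}, and the same is
true of the subcritical branching random walk \cite{GRT25}.

Branching random walks in a space-time random environment, studied by Birkner,
Geiger and Kersting \cite{BGK05}, combine both features. Their mean population
given the environment is the partition function of a directed polymer. Comets
and Yoshida \cite{CY11} proved survival when the free energy of this polymer is
positive and extinction when it is negative. Garet and Marchand \cite{GM13}
proved extinction at criticality. To our knowledge, none of the three questions
above has been answered in the literature for this model. There are infinitely
many types, the mean operators are not uniformly positive, and the exponents
that govern survival have no formula.

We answer these questions for $d=1,2$, and for $d\ge3$ under very strong
disorder. The answer to the third question concerns initial laws whose diameter
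has finite moments. Remark \ref{rem:spread} shows that our criterion fails
without a restriction of this kind.

\subsection{Model and main results}

Let $(q_{n,x})_{n\ge1,x\in\Z^d}$ be i.i.d.\ random probability measures on
$\{0,1,\dots\}$, with means $m_{n,x}$. We write $(q,m)$ for a generic copy.
Given this environment, each particle at $x$ at time $n-1$ is replaced by a
number of children with law $q_{n,x}$, and each child makes a step of simple
random walk. All these choices are independent. Let $\eta_n(x)$ be the number
of particles at $x$ at time $n$, and let $\tau$ be the extinction time. We
assume that, for some constant $K$,
\begin{equation}\label{A1}
 \E[m^2+m^{-1}]<\infty,\qquad
 \sum_kk(k-1)q(k)\le Km^2\quad\text{a.s.}
\end{equation}
The second condition holds for Poisson and geometric offspring. It also holds
whenever $m$ is bounded away from zero and the second moment of $q$ is bounded.

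Let $\mathcal X$ be the countable set of finite non-empty configurations modulo
translations. Under the annealed law $\P_\mu$, which averages over the
environment, $(\eta_n)$ is a killed Markov chain on $\mathcal X$. We write
$|\eta|=\sum_x\eta(x)$ and $\|\eta\|=\max_x\eta(x)$. Distances in $\Z^d$ are
taken in the supremum norm, and $\diam\eta$ is the diameter of the support of
$\eta$.

Let $W_n$ be the mean of $|\eta_n|$ given the environment, starting from one
particle. We use the following facts from \cite[Sections 1.3 and 3.2]{CY11},
valid when $\E[m+m^{-1}]<\infty$. The free energy
$F:=\lim_nn^{-1}\E\log W_n$ exists and is finite, and there are $c_1,c_2>0$
such that
\begin{equation}\label{conc}
 \P\bigl(|\log W_n-\E\log W_n|>\varepsilon n\bigr)
 \le2\e^{-c_1\varepsilon^2n},\qquad 0<\varepsilon\le c_2,\ n\ge1.
\end{equation}
Our second standing assumption is
\begin{equation}\label{A2}
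 F<0\qquad\text{and}\qquad F<\log\E m.
\end{equation}
The first inequality is subcriticality. The second is called very strong
disorder. \emph{For $d=1,2$ it holds whenever $m$ is not constant}
\cite{CV06,Lac10}; see also \cite[Section 3.2]{CY11}. We do not treat the case
$d\ge3$, $F=\log\E m$.

Define
\[
 \Lambda(\theta):=\lim_{n\to\infty}\frac1n\log\E W_n^\theta,
 \qquad 0\le\theta\le1.
\]
We shall see that $\Lambda$ is strictly convex and that $\Lambda'(0+)=F$. Let
$\kappa_*\in(0,1]$ be its minimizer. The weakly, intermediately and strongly
subcritical regimes correspond to $\Lambda'(1-)$ being positive, zero and
negative. The first includes the range $F<0\le\log\E m$, in which the expected
population does not decay.

\begin{theorem}[Classification of the QSDs]\label{thm:qsd}
Assume \eqref{A1} and \eqref{A2}.
\begin{itemize}
\item[\rm(i)] For every $\kappa\in(0,\kappa_*]$ there is exactly one QSD
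$\nu_\kappa$ with survival factor $\e^{\Lambda(\kappa)}$. Under $\nu_\kappa$,
the diameter has an exponential moment.
\item[\rm(ii)] There is no other QSD.
\end{itemize}
\end{theorem}

Let $\mathcal P$ be the set of laws on $\mathcal X$ under which $\diam\eta$ has
finite moments of all orders. This places no restriction on the number of
particles. By Theorem \ref{thm:qsd}, $\mathcal P$ contains all QSDs.

\begin{theorem}[Domains of attraction]\label{thm:doa}
Assume \eqref{A1} and \eqref{A2}, and let $\mu\in\mathcal P$.
\begin{itemize}
\item[\rm(i)] For $0<\kappa<\kappa_*$, we have $\mu_n\to\nu_\kappa$ if and
only if
\begin{equation}\label{tail}
 \lim_{x\to\infty}\frac{-\log\mu(|\eta|\ge x)}{\log x}=\kappa.
\end{equation}
\item[\rm(ii)] We have $\mu_n\to\nu_{\kappa_*}$ if and only if
\begin{equation}\label{mom}
 \int|\eta|^\theta\,\mu(\dd\eta)<\infty
 \qquad\text{for all }\theta\in(0,\kappa_*).
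\end{equation}
\end{itemize}
In all other cases, $\mu_n$ does not converge to a probability measure on
$\mathcal X$.
\end{theorem}

\begin{corollary}[Yaglom limit]\label{cor:yag}
Assume \eqref{A1} and \eqref{A2}. For every $\eta\in\mathcal X$,
\[
 \P_\eta(\eta_n\in\cdot\mid\tau>n)\longrightarrow\nu_{\kappa_*},
 \qquad
 \frac{\P_\eta(\tau>n+1)}{\P_\eta(\tau>n)}\longrightarrow
 \e^{\Lambda(\kappa_*)}.
\]
\end{corollary}

\begin{remark}[Widely spread initial laws]\label{rem:spread}
Fix $\kappa<\kappa_*$. Let $\mu$ be the law of $N$ single particles at mutual
distances at least $N$, where $\P(N\ge k)=k^{-\kappa}$. Then \eqref{tail}
holds. Put $p_n=\P_{\delta_0}(\tau>n)=\e^{n\Lambda(\kappa_*)+o(n)}$. If
$N\ge1/p_n>2n$, the $N$ families are independent up to time $n$. Hence
$\P_\mu(\tau>n)\ge cp_n^\kappa$. Strict convexity gives
$\kappa\Lambda(\kappa_*)>\Lambda(\kappa)$, so $\mu$ is not attracted to
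$\nu_\kappa$, by Proposition \ref{prop:conv} below.
\end{remark}

\subsection{Proof strategy}

The central statement is that, for $\mu\in\mathcal P$ and
$\kappa\in(0,\kappa_*]$,
\begin{equation}\label{rate}
 \lim_{n\to\infty}\frac1n\log\P_\mu(\tau>n)=\Lambda(\kappa)
\end{equation}
already implies the convergence of $\mu_n$. We encode the law of $\eta_n$ by its
generating functional summed over translations, as Sturm and Swart \cite{SS14}
do for the contact process. These functionals evolve under a dual chain, which
is a nonlinear version of the polymer recursion.

The first step turns \eqref{rate} into bounds on ratios over finite time
intervals. The logarithm of the one-site generating function obeys a Hopf--Lax
formula, with an error $O(j^{7/8})$ over $j$ steps. We follow an almost optimal
path through the dyadic scales, and show that the changes of its slope are
summable. It follows that all subsequential limits of the normalized
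functionals are space-time harmonic functions of the dual chain, with
exponential growth rates prescribed by $\kappa$.

The second step shows that there is only one such function, up to a constant.
The inequality $2\Lambda(\kappa/2)<\Lambda(\kappa)$ makes it exponentially
costly to sustain two distant peaks, so the Doob transform of the dual chain is
localized. From a localized state, a suitable environment leads the chain to a
fixed shape at a prescribed height. A minimum principle of Choquet--Deny type
\cite{CD60} then gives uniqueness. The height is adjusted by changing the
environment at a remote site, which is why no non-lattice condition is needed.

Both steps use regularity of $\Lambda$, which we prove along the way. The
translation of \eqref{rate} into \eqref{tail} and \eqref{mom} follows the
argument of Li \cite[Section 4]{Li26}. Finally, we show that every QSD lies in
$\mathcal P$. The role of the diameter in excluding further QSDs was recognized
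in \cite{AGR20}.

Section \ref{sec:dual} introduces the dual chain and proves the moment
estimates. Section \ref{sec:harm} contains the uniqueness theorem for harmonic
functions, and Section \ref{sec:conv} deduces convergence from \eqref{rate}.
The main theorems are proved in Section \ref{sec:main}.

Throughout, $b_j=(2j+1)^d$ and $\|u\|=\max_x|u(x)|$. The letters $c,C$ denote
positive constants that may change from line to line.

\section{Duality and fractional moments}\label{sec:dual}

\subsection{The dual chain}

Let $\mathcal U$ be the set of finitely supported functions $u:\Z^d\to[0,1]$,
and let $\Pi$ be the transition operator of simple random walk. Put
\[
 \Psi_nu(x)=1-\sum_kq_{n,x}(k)\bigl(1-\Pi u(x)\bigr)^k,
 \qquad A_nu(x)=m_{n,x}\Pi u(x).
\]
Both maps are monotone. The number $\Psi_nu(x)$ is the probability that some
child is retained when each is retained with probability $\Pi u(x)$. The first
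and second moment inequalities and \eqref{A1} therefore give, pointwise,
\begin{equation}\label{one}
 \frac{A_nu}{1+KA_nu}\le\Psi_nu\le A_nu.
\end{equation}
The \emph{dual chain} from $u$ is $u_j=\Psi_j\cdots\Psi_1u$. Its value at $x$
depends only on $u$ and the environment within distance $j$ of $x$. We have
$u_j\le A_j\cdots A_1u$, and
\begin{equation}\label{lin}
 u_j\ge(1+Kt)^{-j}A_j\cdots A_1u
 \qquad\text{if }\max_{1\le i\le j}\|A_i\cdots A_1u\|\le t.
\end{equation}
Conditioning on the environment and reversing the order of its first $j$
layers, we obtain
\begin{equation}\label{duality}
 \E_\eta\prod_x(1-u(x))^{\eta_j(x)}=\E\prod_x(1-u_j(x))^{\eta(x)}.
\end{equation}
In \cite{CY11}, siblings make the same step. For that variant \eqref{one} holds
with $2dK$ in place of $K$, and all our proofs apply unchanged.

Call $h$ a \emph{profile} if $h(0)=0$, $h$ is positive and nondecreasing on
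$(0,1]$, and $h(t)/t$ is nonincreasing. We set $h(t)=h(1)$ for $t>1$. A profile
is subadditive, and $s\mapsto\log h(\e^s)$ is nondecreasing and $1$-Lipschitz.
Let $\mathcal H$ be the set of translation invariant functions
$H:\mathcal U\to[0,\infty)$ such that $h(t):=H(t\delta_0)$ is a profile and
$H(u)\le H(u')+H(u'')$ whenever $u\le u'+u''$. For $H\in\mathcal H$,
\begin{equation}\label{sand}
 h(\|u\|)\le H(u)\le\sum_xh(u(x)),\qquad
 |H(u)-H(u')|\le\sum_xh(|u(x)-u'(x)|).
\end{equation}

\begin{lemma}\label{lem:H}
Let $\mu\ne0$ be a measure on $\mathcal X$ with
$\int\#\supp\eta\,\dd\mu<\infty$, and set
\[
 H_\mu(u)=\int\sum_{z\in\Z^d}
 \Bigl(1-\prod_x(1-u(x))^{\eta(x+z)}\Bigr)\mu(\dd\eta).
\]
Then $H_\mu\in\mathcal H$, the function $H_\mu$ determines $\mu$, and
$H_{\mu P_j^0}(u)=\E H_\mu(u_j)$.
\end{lemma}

\begin{proof}
The summand is the probability that some particle is marked when those at $x+z$
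are marked independently with probability $u(x)$. This gives subadditivity, and
the sum is at most $\#\supp u\cdot\#\supp\eta$. The function
$t\mapsto H_\mu(t\delta_0)$ is concave, and so is a profile. The last assertion
follows from \eqref{duality}. If $\bar u$ is obtained from $u$ by replacing
$u(0)$ with $1$, then
\[
 H_\mu(\bar u)-H_\mu(u)
 =\int\sum_{z\in\supp\eta}\prod_x(1-u(x))^{\eta(x+z)}\mu(\dd\eta).
\]
This is the generating functional of the configuration seen from an occupied
site, which determines $\mu$.
\end{proof}

\subsection{Fractional moments}

Put $Z_n=A_n\cdots A_1\delta_0$ and $S_n=\log\|Z_n\|$. Restarting from a site
where $Z_n$ is maximal gives
\begin{equation}\label{super}
 S_{n+k}\ge S_n+S_k',
\end{equation}
where $S_k'$ is a copy of $S_k$ independent of the first $n$ layers.

\begin{lemma}\label{lem:mom}
The limit $\Lambda$ exists, and for $\theta\in(0,1]$ and $n\ge0$,
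\begin{equation}\label{poly}
 b_n^{-1}\e^{n\Lambda(\theta)}\le\E\e^{\theta S_n}\le\e^{n\Lambda(\theta)}
 \le\sum_x\E Z_n(x)^\theta\le b_n\e^{n\Lambda(\theta)}.
\end{equation}
The function $\Lambda$ is convex and Lipschitz on $[0,1]$, with $\Lambda(0)=0$,
$\Lambda(1)=\log\E m$ and $\Lambda'(0+)=F$.
\end{lemma}

\begin{proof}
The sequence $\E\e^{\theta S_n}$ is supermultiplicative by \eqref{super}. As in
\cite{CV06}, the sequence $\sum_x\E Z_n(x)^\theta$ is submultiplicative, because
$t^\theta$ is subadditive. Their ratio lies between $b_n^{-1}$ and $1$, which
gives \eqref{poly} with their common exponential rate. This is also the rate of
$\E W_n^\theta$, since $W_n$ is a sum of $b_n$ variables distributed as the
$Z_n(x)$, $|x|\le n$.

Jensen's inequality gives $\Lambda(\theta)\ge\theta F$. By \eqref{conc} and
H\"older's inequality, for large $n$,
\[
 \E W_n^\theta\le\e^{\theta n(F+2\varepsilon)}
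 +(\E m)^{\theta n}\bigl(2\e^{-c_1\varepsilon^2n}\bigr)^{1-\theta}.
\]
Thus $\Lambda(\theta)\le\theta(F+2\varepsilon)$ for small $\theta$, and
$\Lambda'(0+)=F$. Minkowski's inequality gives
$\E(\sum_xZ_n(x))^2\le(\E m^2)^n$. The convex functions
$n^{-1}\log\E\e^{\theta S_n}$ are therefore bounded above at $\theta=2$, so
$\Lambda'(1-)<\infty$.
\end{proof}

The next lemma is where very strong disorder enters. Its proof compares
fractional moments with the tail of the all-time maximum. For comparisons of
this kind in weak disorder, see Junk and Lacoin \cite{JL24}.

\begin{lemma}\label{lem:gap}
For every $\theta\in(0,1]$, we have $2\Lambda(\theta/2)<\Lambda(\theta)$.
\end{lemma}

\begin{proof}
The statement concerns only the means, and multiplying them by $\e^{-F}$ we may
assume $F=0<\Lambda(1)$. If it fails, then by convexity there is $p\in(0,1)$
such that $\Lambda=0$ on $[0,p]$ and $\Lambda>0$ on $(p,1]$.

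For $t>0$, restarting at successive first passage times and using \eqref{poly}
gives
\[
 \P\bigl(\max_{n\le N}S_n\ge t\bigr)^k
 \le\P\bigl(\max_{n\le kN}S_n\ge kt\bigr)\le kN\e^{-pkt}.
\]
Letting $k\to\infty$ and then $N\to\infty$, we get
\begin{equation}\label{sup}
 \P\bigl(\sup_nS_n\ge t\bigr)\le\e^{-pt},\qquad t\in\mathbb R.
\end{equation}
Fix $\theta\in(p,1)$ with $(d+1)(1-p/\theta)\le1/6$. There are $\ell\ge1$ and
$t>0$ with $\P(S_\ell\ge t)\ge\e^{-\theta t}$, since otherwise $\Lambda\le0$ on
$(p,\theta)$. Hence $\P(S_{k\ell}\ge kt)\ge\e^{-\theta kt}$ for all $k\ge0$.

Let $N$ be large. For $a\in\Z$, let $U_a\le Nb_N$ be the number of $(n,x)$ with
$1\le n\le N$ and $Z_n(x)\ge\e^a$. Take $k\ge0$ with $\e^{\theta kt}\le Nb_N$.
Call $(n,x)$ successful if the linear recursion started from $\delta_x$ at time
$n$ has maximum at least $\e^{kt}$ after $k\ell$ steps. Divide space-time into
residue classes modulo $2k\ell+1$ in every coordinate. There are at most
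$N^{1/6}$ classes. Within a class, examine the points counted by $U_a$ in order
of time. These trials use disjoint parts of the environment, so each succeeds
with conditional probability at least $\e^{-\theta kt}$. A success forces
$\sup_nS_n\ge a+kt$. By \eqref{sup},
\[
 \P\bigl(U_a\ge N^{1/3}\e^{\theta kt}\bigr)
 \le\e^{-p(a+kt)}+N^{1/6}\e^{-N^{1/6}}.
\]
Also $\P(U_a\ge1)\le\e^{-pa}$. Summing over $k$, we obtain
\begin{equation}\label{Ua}
 \E U_a\le CN^{1/3}(Nb_N)^{1-p/\theta}\e^{-pa}+\e^{-N^{1/7}}
 \le CN^{1/2}\e^{-pa}+\e^{-N^{1/7}}.
\end{equation}

Choose $r\in(0,p)$ with $(d+1)(p-r)/r\le1/4$, and split
$\sum_{n\le N}\sum_x\E Z_n(x)^r$ according to $a=\lfloor\log Z_n(x)\rfloor$.
The range $a<-(d+1)r^{-1}\log N$ contributes $O(1)$. So does the range
$a>(d+1)(p-r)^{-1}\log N$, because $\E U_a\le Nb_N\e^{-pa}$. By \eqref{Ua}, the
rest contributes $O(N^{3/4})$. But the sum is at least $N$ by \eqref{poly}, a
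contradiction.
\end{proof}

\subsection{A variational estimate}

Let
\[
 I(v)=\max_{0\le\theta\le1}\bigl(\theta v-\Lambda(\theta)\bigr),
 \qquad v\in\mathbb R.
\]
This function is convex and nondecreasing. By \eqref{poly},
$\P(S_j\ge t)\le\e^{-jI(t/j)}$.

\begin{lemma}[Hopf--Lax formula]\label{lem:HL}
There is a constant $C$ such that for every profile $h$, every $j\ge1$ and every
$s\le0$, the dual chain from $\e^s\delta_0$ satisfies
\[
 \Bigl|\log\E h(\|u_j\|)
 -\sup_{s'\le0}\Bigl[w(s')-jI\Bigl(\frac{s'-s}j\Bigr)\Bigr]\Bigr|\le Cj^{7/8},
 \qquad w(s'):=\log h(\e^{s'}).
\]
\end{lemma}

\begin{proof}
Call the supremum $G$, and let $B\ge1$ be a Lipschitz constant of $\Lambda$.
Then $I=0$ on $(-\infty,-B]$ and $I(v)=v-\Lambda(1)$ on $[B,\infty)$. Since $w$
is constant on $[0,\infty)$, allowing $s'>0$ does not change $G$.

For the upper bound, use $h(\|u_j\|)\le\e^{w(s+S_j)}$. The event $S_j<-Bj$
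contributes at most $\e^G$, and each unit interval of values in $[-Bj,Bj]$
contributes at most $\e^{G+1}$. The event $S_j>Bj$ contributes at most
$\e^{w(s+Bj)}\E\e^{S_j-Bj}\le\e^G$.

For the lower bound, \eqref{one} shows that, with probability at least $c^i$,
the norm of the chain decreases by at most a factor $c^i$ in $i$ steps. As
$G\le w(s)+Cj$, we may assume that $j$ is large. Put
$\ell=\lfloor j^{1/7}\rfloor$ and $N=\lfloor j/\ell\rfloor$. Cut time into $N$
blocks of length $\ell$. In each block, run the linear recursion from a unit
mass at a site where the previous block ended with its maximum. Let $\xi_i$ be
the logarithm of the final maximum in block $i$. Let $E_i$ be the event that all
means in that block within distance $\ell$ of its starting site lie in
$[\e^{-\ell^2},\e^{\ell^2}]$. The pairs $(\xi_i,E_i)$ are i.i.d., and
$|\xi_i|\le2\ell^3$ on $E_i$. Since $\P(E_1^c)\le C\ell b_\ell\e^{-\ell^2}$,
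the Cauchy--Schwarz inequality and \eqref{poly} give
\[
 \E[\e^{\theta\xi_1};E_1]\ge\e^{\ell\Lambda(\theta)}/(2b_\ell),
 \qquad0\le\theta\le1.
\]
Let $\ell v_\theta$ be the mean of $\xi_1$ under the law with density
proportional to $\e^{\theta\xi_1}\mathbf 1_{E_1}$. It is continuous in
$\theta$.

Fix $s'\le0$ and put $v=(s'-s)/j$. Choose $\theta=0$ if $v<v_0$, choose
$\theta=1$ if $v>v_1$, and otherwise choose $\theta$ with $v_\theta=v$. With
$v'=\min(v,v_\theta)$, we have in all cases
\begin{equation}\label{cases}
 \theta v_\theta+(v-v')=\theta v.
\end{equation}
Put $\Delta=4\ell^3\sqrt N$. Let $E$ be the event that $E_1,\dots,E_N$ occur and
$|\sum_{i\le k}(\xi_i-\ell v_\theta)|\le\Delta$ for all $k\le N$. Kolmogorov's
inequality under the tilted law gives
\[
 \P(E)\ge\tfrac12\bigl(\e^{\ell\Lambda(\theta)}/(2b_\ell)\bigr)^N
 \e^{-\theta N\ell v_\theta-\Delta}
 \ge\exp\bigl\{j(\Lambda(\theta)-\theta v_\theta)-Cj^{7/8}\bigr\}.
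\]
On $E$, the numbers
\[
 a_k=s+k\ell v'+\sum_{i\le k}(\xi_i-\ell v_\theta)-k-\Delta-2\ell^3,
 \qquad0\le k\le N,
\]
are at most $-2\ell^3$, because $s+k\ell v'\le\max(s,s')\le0$. A block started
from mass $\e^{a_k}$ therefore stays below $\e^{-\ell^3}$, and by \eqref{lin}
the nonlinearity costs at most a factor $\e$ in that block. Since
$a_{k+1}\le a_k+\xi_{k+1}-1$, induction gives $\|u_{k\ell}\|\ge\e^{a_k}$.
Moreover $a_N\ge s'-j(v-v')-Cj^{7/8}$. The remaining steps, fewer than $\ell$,
cost a factor $c^\ell$. As $w$ is $1$-Lipschitz, \eqref{cases} yields
\[
 \log\E h(\|u_j\|)\ge w(s')-j(\theta v-\Lambda(\theta))-Cj^{7/8}
 \ge w(s')-jI(v)-Cj^{7/8}.\qedhere
\]
\end{proof}

\section{Harmonic functions of the dual chain}\label{sec:harm}

Let $\theta\in(0,1]$. A sequence of profiles $(h_k)_{k\ge0}$ is
\emph{$\theta$-regular} if for each $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{reg}
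 \Bigl|\log\frac{h_{k+j}(\e^{s'})}{h_k(\e^s)}+j\Lambda(\theta)-\theta(s'-s)
 \Bigr|\le C_\delta+\delta(j+|s'-s|)
\end{equation}
for all $k,j\ge0$ and $s,s'\le0$. A sequence $(H_k)_{k\ge0}$ in $\mathcal H$ is
a \emph{$\theta$-regular harmonic family} if its profiles are $\theta$-regular
and $H_k(u)=\E H_{k+1}(u_1)$ for all $k$ and $u$. We show that for
$\theta\le\kappa_*$ there is at most one such family, up to a constant factor.

Subsections \ref{sub:loc} and \ref{sub:shape} apply equally to the \emph{linear
chain} $u_j=A_j\cdots A_1u$. In that case $u$ takes values in $[0,\infty)$,
profiles are defined on $[0,\infty)$ without truncation at $1$, and $s,s'$ range
over $\mathbb R$.

\subsection{Localization}\label{sub:loc}

For a $\theta$-regular sequence $(h_k)$, put
$X_k(u)=\bigl(\sum_xh_k(u(x))^{1/2}\bigr)^2$. Then
\begin{equation}\label{XY}
 \sum_xh_k(u(x))\le\bigl(X_k(u)\,h_k(\|u\|)\bigr)^{1/2}\le X_k(u).
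\end{equation}

\begin{lemma}[Drift inequality]\label{lem:drift}
There are $\ell\ge1$ and $C,C_0<\infty$ such that, for all $k\ge0$, $j\ge1$ and
$u$,
\begin{gather}
 \E\Bigl(\sum_xh_{k+j}(u_j(x))\Bigr)^2\le C^j\Bigl(\sum_xh_k(u(x))\Bigr)^2,
 \label{L2}\\
 \E X_{k+\ell}(u_\ell)\le\tfrac12X_k(u)+C_0h_k(\|u\|).\label{drift}
\end{gather}
\end{lemma}

\begin{proof}
Put $Z_j^y=A_j\cdots A_1\delta_y$. By subadditivity,
$h_{k+j}(u_j(x))\le\sum_yh_{k+j}(u(y)Z_j^y(x))$. We have
$h_{k+j}(tz)\le C^j(1+z)h_k(t)$, and $Z_j^y$ has at most $b_j$ non-zero values.
Minkowski's inequality gives \eqref{L2}. Next, \eqref{reg} implies
\[
 h_{k+j}(tz)\le\e^{C_\delta+\delta j-j\Lambda(\theta)}
 (z^{\theta-\delta}+z^{\theta+\delta})h_k(t).
\]
Take square roots and apply \eqref{poly} with exponents $(\theta\pm\delta)/2$.
For small $\delta$, Lemma \ref{lem:gap} gives
\begin{equation}\label{half}
 \sum_x\E h_{k+j}(u_j(x))^{1/2}\le C\e^{-cj}X_k(u)^{1/2}.
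\end{equation}
Expand the square defining $X_{k+j}(u_j)$. Sites at distance greater than $2j$
give independent factors, so by \eqref{half} these pairs contribute at most
$C\e^{-2cj}X_k(u)$ to the expectation. Fix $j=\ell$ so that this is at most
$X_k(u)/4$. By \eqref{L2} and \eqref{XY}, the other pairs contribute at most
\[
 b_{2\ell}\,\E\sum_xh_{k+\ell}(u_\ell(x))
 \le C\bigl(X_k(u)h_k(\|u\|)\bigr)^{1/2}
 \le\tfrac14X_k(u)+C^2h_k(\|u\|).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:const}
Uniformly for $\theta$ in a compact subset of $(0,1]$ and $n\ge0$,
\[
 c\,\e^{n\Lambda(\theta)}\le\E\e^{\theta S_n}\le\e^{n\Lambda(\theta)}.
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:drift} to the linear chain with
$h_k(t)=\e^{-k\Lambda(\theta)}t^\theta$. Its constants are locally uniform in
$\theta$. Since $\E h_n(\|Z_n\|)\le1$, iteration of \eqref{drift} gives
$\E X_n(Z_n)\le C$. By \eqref{poly} and \eqref{XY},
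$1\le\E X_n(Z_n)\cdot\E h_n(\|Z_n\|)$.
\end{proof}

Now let $(H_k)$ be a $\theta$-regular harmonic family. A \emph{state} is a pair
$(k,u)$ with $u\ne0$, and its \emph{level} is $\log\|u\|$. Let $\Q=\Q_{k,u}$ be
the law of the Markov chain $(k+j,u_j)_{j\ge0}$ whose first $j$ steps have
density $H_{k+j}(u_j)/H_k(u)$ with respect to $\P$. By \eqref{drift} and
\eqref{sand}, the function $V=X_k/H_k\ge1$ satisfies
$\E_\Q V(k+\ell,u_\ell)\le V(k,u)/2+C_0$.

Call a state \emph{good} if $V\le4C_0$, and call a time good if the chain is
then in a good state. Outside the good states, the mean of $V$ contracts by a
factor $3/4$ in $\ell$ steps. Hence there are $\Q$-a.s.\ infinitely many good
times. From a good state, the next good time $\sigma_1$ satisfies
\begin{equation}\label{return}
 \Q(\sigma_1>j)\le C\e^{-cj}.
\end{equation}
In a good state, \eqref{sand} and \eqref{XY} give
$X_k(u)\le16C_0^2h_k(\|u\|)$. Using \eqref{reg} with $\delta=\theta/4$, we find
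a constant $R$ such that every good state satisfies
\begin{equation}\label{good}
 H_k(u)\le X_k(u)\le Rh_k(\|u\|),\qquad
 \sum_x\bigl(u(x)/\|u\|\bigr)^{5\theta/8}\le R.
\end{equation}

\subsection{Reaching a common shape}\label{sub:shape}

Put $\beta=3\theta/4$ and $[f]=\sum_x|f(x)|^\beta$. This quantity is
subadditive. Let $\psi\ge0$ be finitely supported with $\|\psi\|=1$, and let
$\varepsilon\in(0,1/2)$. We say that $u$ is \emph{$\varepsilon$-close to
$\e^s\psi$} if some translate $u'$ of $u$ satisfies
$[\e^{-s}u'-\psi]\le\varepsilon$. By \eqref{sand} and \eqref{reg}, this implies
\begin{equation}\label{close}
 \|u\|\ge\e^s/2,\qquad
 |H_k(u)-H_k(\e^s\psi)|\le C\varepsilon H_k(\e^s\psi)
\end{equation}
for every $\theta'$-regular family with $\theta'\ge\theta$. The constant depends
only on the family.

\begin{lemma}\label{lem:shape}
Given $R$, $\varepsilon$ and $L$, there are $\psi$ as above, $j_0\ge1$,
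$a_0\in\mathbb R$ and $c,t_0>0$ with the following property. Suppose that
$\sum_x(u(x)/\|u\|)^{5\theta/8}\le R$ and $\|u\|\le t_0$. Then
\[
 \P(u_j\text{ is $\varepsilon$-close to }\e^s\psi)\ge c
\]
whenever $j_0\le j\le j_0+L$ and $\bigl|s-a_0-\log\|u\|\bigr|\le L$. For the
linear chain the condition $\|u\|\le t_0$ is not needed. Moreover, $[\psi]$ is
bounded independently of $R$, $\varepsilon$ and $L$.
\end{lemma}

\begin{proof}
\emph{Step 1: a trap.} By \eqref{A2}, $m$ is not constant. Pick $0<m_-<m_+$ in
the support of its law. Let $M=m_+$ on a box $\mathcal B$ and $M=m_-$ elsewhere.
The operator $\mathcal A=M\Pi$ is self-adjoint for
$\langle f,f'\rangle=\sum_xf(x)f'(x)/M(x)$. It is a finite rank perturbation of
$m_-\Pi$, so its essential spectrum is $[-m_-,m_-]$. Testing with
$\mathbf 1_{\mathcal B}$ shows that its norm $\lambda$ exceeds $m_-$ if
$\mathcal B$ is large. Fix such a box. By the Perron--Frobenius theorem and
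bipartiteness, $\lambda$ and $-\lambda$ are simple isolated eigenvalues. Their
eigenfunctions are some $\varphi>0$ and the function obtained from $\varphi$ by
changing its sign on the odd sites. Let $\varphi_0$ be the restriction of
$\varphi$ to the even sites, normalized by
$\langle\varphi_0,\varphi_0\rangle=1$.

Uniformly over $y$ with the parity of $j$, the function
$\lambda^{-j}\mathcal A^j\delta_y-\langle\delta_y,\varphi\rangle\varphi_0$ is
$O(\e^{-cj})$ in $\ell^2$. Taking $y=0$ shows that $\varphi_0$ decays
exponentially. Outside the two boxes of radius $j$ around $0$ and $y$, the
function is bounded by $C\varphi_0$. It follows that
\begin{equation}\label{trap}
 \bigl[\lambda^{-j}\mathcal A^jf-\langle f,\varphi\rangle\varphi_0\bigr]
 \le C\e^{-cj}[f]
\end{equation}
for every $f$ supported on the sites with the parity of $j$.

\emph{Step 2: adjusting the level.} We work with the linear chain and normalize
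$\|u\|=1$. Translate $u$ so that its maximum is at $0$ if $j$ is even, and at a
fixed neighbour of $0$ if $j$ is odd. Let $f$ be the restriction of $u$ to the
parity class of $j$. Then $[f]\le R$, and $\langle f,\varphi\rangle$ is bounded
above and below in terms of $R$.

The two parity classes use disjoint sets of space-time sites. Assign the mean
$m_-$ to all sites used by $u-f$. Its image $f'$ after $j$ steps satisfies
$[\lambda^{-j}f']\le Rb_j(m_-/\lambda)^{\beta j}$, which tends to zero.

Choose an even site $x_*\notin\mathcal B$, and let $\mathcal D$ multiply the
value at $x_*$ by $m_+/m_-$. Then $\mathcal D\mathcal A$ is one layer with means
in $\{m_-,m_+\}$, and
\[
 \langle\mathcal D\varphi_0,\varphi\rangle=1+\zeta,\qquad
 \zeta=(m_+/m_--1)\varphi(x_*)^2/m_->0.
\]
The number $\zeta$ can be made arbitrarily small. Let $T$ be even and
$j_0=(i_0+1)T$. By \eqref{trap}, for $0\le i\le i_0$ and $j\ge j_0$,
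\[
 \bigl[\lambda^{-j}(\mathcal A^T\mathcal D)^i\mathcal A^{j-iT}f
 -(1+\zeta)^i\langle f,\varphi\rangle\varphi_0\bigr]\longrightarrow0
 \qquad(T\to\infty),
\]
uniformly in $f$ and $j$. Put $a_0=j_0\log\lambda+a_1$. Choose $a_1$, depending
only on $R$ and $L$, so that the number
$\e^s\lambda^{-j}/(\langle f,\varphi\rangle\|\varphi_0\|)$ is at least $1$ for
all admissible $u,j,s$. This number is also bounded above in terms of $R$ and
$L$. For large $i_0$ it is therefore within a factor $1+\zeta$ of some
$(1+\zeta)^i$ with $i\le i_0$.

Let $\psi$ be the restriction of $\varphi_0/\|\varphi_0\|$ to a large finite
set. Choose first $\zeta$, then $i_0$, then $T$. For all admissible $u,j,s$, we
have then designed means in $\{m_-,m_+\}$ for which the linear image of $u$ is
$\varepsilon/2$-close to $\e^s\psi$.

\emph{Step 3: the probability.} For small $a>0$, write $u=u'+u''$ with
$u'=u\mathbf 1_{\{u>a\}}$. The support of $u'$ has at most $Ra^{-5\theta/8}$
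sites, and $[u'']\le Ra^{\theta/8}$. Let $E$ be the event that, in the first $j$
layers, all means within distance $j$ of this support are within $a$ of their
designed values. Then $\P(E)\ge c(a)>0$. On $E$, the actual and designed images
of $u'$ differ by $O(a^\beta)$ in $[\,\cdot\,]$. The designed image of $u''$ is
$O(a^{\theta/8})$ in $[\,\cdot\,]$, and so is its actual image in conditional
expectation given $E$. Thus, for small $a$, the linear image of $u$ is
$3\varepsilon/4$-close to $\e^s\psi$ with conditional probability at least
$3/4$.

By homogeneity, this proves the linear case for any $\|u\|$. Since
$\sum_xu(x)\le R\|u\|$, we also have
$\max_{i\le j}\|A_i\cdots A_1u\|\le C\|u\|$ with conditional probability at
least $3/4$. For small $t_0$, the nonlinear case now follows from \eqref{lin}.
\end{proof}

From a good state, Lemma \ref{lem:shape} also holds with $\Q$ in place of $\P$,
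for a smaller $c$. Indeed, by \eqref{reg}, \eqref{good} and \eqref{close}, the
density $H_{k+j}(u_j)/H_k(u)$ is bounded below on the event in question.

\subsection{Regularity of the moment exponent}

\begin{proposition}\label{prop:Lambda}
The function $\Lambda$ is strictly convex on $[0,1]$. It is differentiable on
$(0,1)$, with a locally H\"older continuous derivative.
\end{proposition}

\begin{proof}
\emph{Strict convexity.} Fix $\theta\in(0,1]$. For each $k$, the functions
$u\mapsto\e^{-n\Lambda(\theta)}\E\|A_{n-k}\cdots A_1u\|^\theta$ are
subadditive and $\theta$-homogeneous. By Corollary \ref{cor:const}, their values
at $\delta_0$ lie between $c\e^{-k\Lambda(\theta)}$ and
$\e^{-k\Lambda(\theta)}$. By \eqref{sand} they are equicontinuous, so along a
subsequence of $n$ they converge for all $k$ and $u$. The limits $H_k^\theta$
form a $\theta$-regular harmonic family for the linear chain. Let $\Q$ be the
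associated law from $(0,\delta_0)$.

Let $\theta<\theta'\le1$. Then $M_j=H_j^{\theta'}(Z_j)/H_j^\theta(Z_j)$ is a
positive $\Q$-martingale. Apply Lemma \ref{lem:shape} with $L=1$ at a good time
$j$. For a suitable $s$, the chain at time $j+j_0$ is $\varepsilon$-close to
$\e^s\psi$ with probability at least $c$, and to $\e^{s+1}\psi$ with probability
at least $c$. By \eqref{close} and homogeneity, the two resulting values of
$\log M_{j+j_0}$ differ by $\theta'-\theta+O(\varepsilon)$. For small
$\varepsilon$, one of them differs from $\log M_j$ by at least
$(\theta'-\theta)/4$. By the conditional Borel--Cantelli lemma this happens
infinitely often, so the limit of $M_j$ is zero.

As $M_j^{1/2}$ is bounded in $L^2$, we get $\E_\Q M_j^{1/2}\to0$. With
$\bar\theta=(\theta+\theta')/2$, Corollary \ref{cor:const} gives
\[
 \E_\Q M_j^{1/2}
 \ge c\,\e^{-j(\Lambda(\theta)+\Lambda(\theta'))/2}\,\E\e^{\bar\theta S_j}
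 \ge c\,\e^{j\Lambda(\bar\theta)-j(\Lambda(\theta)+\Lambda(\theta'))/2}.
\]
Hence $2\Lambda(\bar\theta)<\Lambda(\theta)+\Lambda(\theta')$.

\emph{H\"older continuity.} Let $J\subset(0,1)$ be a compact interval whose
closed $t_*$-neighbourhood lies in $(0,1)$. For $\theta\in J$ and
$0<t\le t_*$, the function
\[
 \omega_\theta(t)=t^{-1}\bigl(\Lambda(\theta+t)+\Lambda(\theta-t)
 -2\Lambda(\theta)\bigr)
\]
is positive, bounded and nondecreasing in $t$. We claim that there is $L>1$ with
$\omega_\theta(t/L)\le\omega_\theta(t)/2$ for all such $\theta$ and $t$. This
gives $\omega_\theta(t)\le Ct^\alpha$ for some $\alpha>0$. Then $\Lambda$ is
differentiable, and the assertion follows from
$\Lambda'(\theta+t/2)-\Lambda'(\theta-t/2)\le2\omega_\theta(t)$.

Suppose that the claim fails for $L=i^{2i}$, for every $i\ge2$. Dividing
$[t/L,t]$ into $i$ intervals of ratio $i^2$, we find $\theta=\theta_i\in J$ and
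$\sigma=\sigma_i\le t_*/i$ such that
$\omega_\theta(i\sigma)\le2^{1/i}\omega_\theta(\sigma/i)$. Set
\begin{gather*}
 n=\Bigl\lceil\frac2{\sigma\omega_\theta(\sigma)}\Bigr\rceil,\qquad
 v=\frac{\Lambda(\theta+\sigma)-\Lambda(\theta-\sigma)}{2\sigma},\\
 G_i(x)=n\bigl(\Lambda(\theta+x\sigma)-\Lambda(\theta)-x\sigma v\bigr),
 \qquad|x|\le i.
\end{gather*}
As $i\to\infty$, we have $n\to\infty$, $G_i(1)=G_i(-1)\to1$ and
$G_i(x)+G_i(-x)\to2|x|$. Since $G_i$ is convex and $G_i(0)=0$, it follows that
$G_i(x)\to|x|$ for every $x$.

Let $\pi_{i,k}$ be the image of the measure
$\e^{\theta S_k-k\Lambda(\theta)}\P$ under $\sigma(S_k-kv)$. By Corollary
\ref{cor:const}, its Laplace transform lies between $c\e^{(k/n)G_i(x)}$ and
$\e^{(k/n)G_i(x)}$. If $k/n\to a\in(0,1]$, these measures are tight, and each
limit point has Laplace transform between $c\e^{a|x|}$ and $\e^{a|x|}$. Such a
measure is supported on $[-a,a]$, and has atoms of mass at least $c$ at both
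endpoints.

Fix $a\in(0,1)$ and take $k=\lfloor an\rfloor$. In \eqref{super}, the event
$S_n-S_k-S_{n-k}'>\delta/\sigma$ has mass at most
$\e^{-\theta\delta/\sigma}\to0$ under
$\e^{\theta(S_k+S'_{n-k})-n\Lambda(\theta)}\P$. Combining the atom at $a$ for
$S_k$ with the atom at $-(1-a)$ for $S'_{n-k}$, we obtain
\[
 \liminf_i\pi_{i,n}\bigl([2a-1-3\delta,\,2a-1+3\delta]\bigr)\ge c^2
 \qquad\text{for every }\delta>0.
\]
A limit point of $\pi_{i,n}$ thus has an atom of mass at least $c^2$ at every
point of $(-1,1)$. This is impossible.
\end{proof}

\subsection{Uniqueness}

We return to the nonlinear chain and fix $\kappa\in(0,\kappa_*]$. We first show
that the transformed chain visits every low band of levels in a good state with
fair probability.

\begin{lemma}\label{lem:level}
For every $\kappa$-regular harmonic family there is $L$ such that, for every
state $(k,u)$ and all sufficiently negative $s$,
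\[
 \Q_{k,u}\bigl(\text{the level lies in $[s,s+L]$ at some good time}\bigr)
 \ge\tfrac12.
\]
\end{lemma}

\begin{proof}
Start from a good state with level $a$. We claim that, for integers $D\ge1$ and
$0<\delta<3\kappa/8$,
\begin{gather}
 \Q\bigl(\log\|u_j\|<a-D\text{ for some }j\le C_\delta D\bigr)
 \ge c_\delta\e^{-2\delta D},\label{down}\\
 \Q\bigl(\log\|u_j\|<a-D+1\text{ for some }j\le\sigma_1\bigr)
 \le C\e^{-cD}.\label{jump}
\end{gather}

For \eqref{down}, put $\theta=\kappa-\delta$ and $v=\Lambda'(\theta)<0$, so that
$I(v)=\theta v-\Lambda(\theta)$. Apply Lemma \ref{lem:HL} and monotonicity to
the profile $\hat h(t)=\min(1,t\e^{-a-vj})$. This gives
$\E\hat h(\|u_j\|)\ge\e^{-jI(v)-o(j)}$. By \eqref{poly} and \eqref{good},
\[
 \P\bigl(\|u_j\|\ge\e^{a+vj/2}\bigr)\le Rb_j\e^{-jI(v)+\theta vj/2},
\]
which is exponentially smaller. Since
$h_{k+j}\ge h_{k+j}(\e^{a+vj})\hat h$, it follows from \eqref{reg} and
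\eqref{good} that, uniformly over good states,
\[
 \Q\bigl(\|u_j\|<\e^{a+vj/2}\bigr)
 \ge\e^{j(\kappa v-\Lambda(\kappa)-I(v))-o(j)}
 =\e^{j(\delta v+\Lambda(\theta)-\Lambda(\kappa))-o(j)}.
\]
As $\Lambda(\theta)>\Lambda(\kappa)$, this is at least $\e^{\delta vj}$ for
$j\ge j_\delta$. Taking $j=\max(j_\delta,\lceil2D/|v|\rceil)$ proves
\eqref{down}.

For \eqref{jump}, note from \eqref{one} that
$\|u_{i+1}\|\ge\|u_i\|\,m/(2d+Km)$, where $m$ is the mean in layer $i+1$ at a
neighbour of a maximum of $u_i$. Since $\E m^{-1}<\infty$, we get
$\P(\log\|u_j\|<a-D+1)\le C^j\e^{-D}$. By the Cauchy--Schwarz inequality,
\eqref{L2} and \eqref{good}, this event has $\Q$-probability at most
$C^j\e^{-D/2}$. Sum over $j\le c'D$ with $c'$ small, and use \eqref{return}.

Now suppose $a\ge s$, and let $\sigma$ be the first time at which the level is
below $s$. Let $N_D$ count the good times before $\sigma$ with level in
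$[s+D-1,s+D)$. At each of them, \eqref{down} gives probability at least
$c_\delta\e^{-2\delta D}$ that $\sigma$ occurs within $C_\delta D$ steps. Hence
$\E_\Q N_D\le C_\delta'D\e^{2\delta D}$. Levels are nonpositive and there are
infinitely many good times, so $\sigma<\infty$ a.s.

If the last good time before $\sigma$ is counted by $N_D$, then the event in
\eqref{jump} occurs from that time. The probability that this happens with $D>L$
is at most $\sum_{D>L}CC_\delta'D\e^{(2\delta-c)D}$. This is at most $1/4$ for
small $\delta$ and large $L$. From an arbitrary state, wait for the first good
time. For sufficiently negative $s$, its level is at least $s$ with probability
at least $3/4$.
\end{proof}

\begin{proposition}[Uniqueness]\label{prop:uniq}
Every $\kappa$-regular harmonic family satisfies
$H_k=\e^{-k\Lambda(\kappa)}H_0$. Any two such families are proportional.
\end{proposition}

\begin{proof}
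Let $(H_k)$ and $(H_k')$ be two such families. Put $r_k=H_k'/H_k$, and let
$M\ge0$ be the infimum of $r_k(u)$ over all states. Under the law $\Q$
associated with $(H_k)$, the process $r_{k+j}(u_j)-M$ is a nonnegative
martingale.

Fix $N\ge1$ and a small $\varepsilon$. Take $R$ and $L\ge N$ large enough that
\eqref{good} and Lemma \ref{lem:level} hold for both families. Let
$\psi,j_0,a_0,c$ be given by Lemma \ref{lem:shape}, in its version for $\Q$. We
claim that for every $\zeta>0$ and every sufficiently negative $s$, there is $k$
such that
\begin{equation}\label{claim}
 r_{k+j}(\e^s\psi)\le(1+C\varepsilon)(M+\zeta),\qquad0\le j<N.
\end{equation}
Indeed, start from a state with $r-M\le c\zeta/4$. Stop at the first good time
with level in $[s-a_0,s-a_0+L]$. By Lemma \ref{lem:level} and optional stopping,
there is a good state $(k',u)$ in this band with $r_{k'}(u)-M\le c\zeta$. From
this state, for each $j<N$, the chain at time $k'+j_0+j$ is $\varepsilon$-close
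to $\e^s\psi$ with probability at least $c$. So $r-M\le\zeta$ at some state of
this kind, and \eqref{close} gives \eqref{claim} with $k=k'+j_0$.

First take $H_k'=H_{k+1}$ and multiply the inequalities \eqref{claim}. Since
$[\psi]$ is bounded, $H_k(\e^s\psi)$ is comparable to $h_k(\e^s)$, uniformly in
$N$ and $\varepsilon$. Thus \eqref{reg} gives
\[
 c_\delta\,\e^{-N\Lambda(\kappa)-\delta N}
 \le\frac{H_{k+N}(\e^s\psi)}{H_k(\e^s\psi)}
 \le\bigl((1+C\varepsilon)(M+\zeta)\bigr)^N.
\]
Let $N\to\infty$ and then $\delta,\varepsilon,\zeta\to0$. We get
$H_{k+1}\ge\e^{-\Lambda(\kappa)}H_k$. Exchanging the two families gives
$H_k\ge\e^{\Lambda(\kappa)}H_{k+1}$ in the same way. This proves the first
assertion.

For two arbitrary families, $r=r_k$ is therefore independent of $k$. Put
$M'=\inf(1/r)$. Apply \eqref{claim} to $r$ and to $1/r$, with the same $\psi$
and $s$. The product gives $1\le(1+C\varepsilon)^2(M+\zeta)(M'+\zeta)$. Hence
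$MM'\ge1$, and $r$ is constant.
\end{proof}

\section{Convergence of the conditional laws}\label{sec:conv}

For $\mu\in\mathcal P$, write $H_n^\mu=H_{\mu P_n^0}$, and let $h_n^\mu$ be its
profile. Thus $h_n^\mu(1)=\E_\mu\#\supp\eta_n$.

\subsection{Survival estimates}

\begin{lemma}\label{lem:surv}
For $\eta\in\mathcal X$, $\theta\in(0,1]$, $t\in(0,1]$, $y\in\Z^d$ and $n\ge1$,
\begin{gather}
 h_n^{\delta_\eta}(t)\le b_n\e^{n\Lambda(\theta)}t^\theta\sum_x\eta(x)^\theta,
 \qquad
 \P_\eta(\eta_n(y)>0)\le b_n\e^{n\Lambda(\theta)}\|\eta\|^\theta,\label{up}\\
 \exp\bigl\{-nI(-n^{-1}\log\|\eta\|)-Cn^{7/8}\bigr\}
 \le\P_\eta(\tau>n)\le h_n^{\delta_\eta}(1).\label{low}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{up} follow from duality, \eqref{poly} and the inequality
$1-(1-t)^N\le(Nt)^\theta$. The upper bound in \eqref{low} is clear. For the
lower bound, discard all particles except the $N=\|\eta\|$ at a most populated
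site. The resulting initial profile is at least $1/2$ at $1/N$. Apply Lemma
\ref{lem:HL} with $s=0$ and $s'=-\log N$, and note that at most $b_n$ sites are
occupied at time $n$.
\end{proof}

In particular $\tau<\infty$ a.s. Since $I(0)=-\Lambda(\kappa_*)$, every initial
law satisfies
\begin{equation}\label{univ}
 \liminf_nn^{-1}\log\P_\mu(\tau>n)\ge\Lambda(\kappa_*).
\end{equation}

\begin{lemma}\label{lem:moments}
Let $\mu$ be any law on $\mathcal X$ satisfying \eqref{rate} with
$\kappa\in(0,\kappa_*]$. Then $\int\|\eta\|^\theta\dd\mu<\infty$ for all
$\theta\in(0,\kappa)$.
\end{lemma}

\begin{proof}
Let $\theta<\kappa$ and $v=-\Lambda'(\theta)>0$. By \eqref{low},
\[
 \mu(\|\eta\|\ge\e^{vn})\le\e^{n\Lambda(\kappa)+nI(-v)+o(n)}
 =\e^{-\theta vn-n(\Lambda(\theta)-\Lambda(\kappa))+o(n)},
\]
and $\Lambda(\theta)>\Lambda(\kappa)$.
\end{proof}

\subsection{From exponential rates to ratios}

Fix $\kappa\in(0,\kappa_*]$ and $\mu\in\mathcal P$ satisfying \eqref{rate}. Put
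\[
 w_n(s)=\log h_n^\mu(\e^s)-n\Lambda(\kappa)-\kappa s\quad(s\le0),\qquad
 \tilde I(v)=I(v)-\kappa v+\Lambda(\kappa)\ge0.
\]
By Lemma \ref{lem:moments} and H\"older's inequality, $\sum_x\eta(x)^\theta$ is
$\mu$-integrable for $\theta<\kappa$. Thus Lemma \ref{lem:surv} and \eqref{rate}
give, for every $\delta>0$,
\begin{equation}\label{macro}
 w_n(0)-|s|\le w_n(s)\le C_\delta+\delta(n+|s|),\qquad w_n(0)=o(n).
\end{equation}
Lemmas \ref{lem:H} and \ref{lem:HL}, together with \eqref{sand}, give
\begin{equation}\label{HL}
 \Bigl|w_n(s)-\sup_{s'\le0}
 \Bigl[w_{n-T}(s')-T\tilde I\Bigl(\frac{s'-s}T\Bigr)\Bigr]\Bigr|\le CT^{7/8},
 \qquad1\le T\le n.
\end{equation}

\begin{proposition}\label{prop:ratio}
For every $\delta>0$ there are $C_\delta$ and $\gamma>0$ such that the following
hold for all large $n$.
\begin{itemize}
\item[\rm(i)] If $|n_i-n|\le\gamma n$ and $-\gamma n\le s_i\le0$ for $i=1,2$,
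then
\[
 |w_{n_1}(s_1)-w_{n_2}(s_2)|\le C_\delta+\delta(|n_1-n_2|+|s_1-s_2|).
\]
\item[\rm(ii)] For $0\le j\le n$ and $s\le0$, we have
$w_{n-j}(s)-w_n(0)\le C_\delta+\delta(j+|s|)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:Lambda}, the maximizer $\theta(v)$ in the definition of
$I(v)$ is unique, and equals $I'(v)$. For small $t>0$, let
$J(t)=\{v:|\theta(v)-\kappa|\le t\}$. This is the interval
$[\Lambda'(\kappa-t),\Lambda'(\kappa+t)]$ if $\kappa<1$, and
$[\Lambda'(1-t),\infty)$ if $\kappa=1$. By strict convexity,
\begin{equation}\label{off}
 \tilde I(v)\ge c_t(1+|v|),\qquad v\notin J(t).
\end{equation}
Call $s'$ \emph{optimal for $(n,s,T)$} if it attains the supremum in \eqref{HL}
to within $1$.

\emph{Step 1: the slope of optimal paths.} We show that there are $T_*$ and
$\gamma'>0$ with the following property. If $n$ is large, $|s|\le\gamma'n$,
$T_*\le T\le n$, and $s'$ is optimal for $(n,s,T)$, then $(s'-s)/T\in J(2t)$.

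Put $T_i=2^iT$ for $0\le i\le i_*$, where $n/2<T_{i_*}\le n$. Let $y_0=s'$, and
let $y_{i+1}$ be optimal for $(n-T_i,y_i,T_i)$. Define
\begin{gather*}
 v_i=\frac{y_i-s}{T_i},\qquad
 e_i=w_n(s)-w_{n-T_i}(y_i)+T_i\tilde I(v_i),\\
 d_i=I(v_i)+I(2v_{i+1}-v_i)-2I(v_{i+1})\ge0.
\end{gather*}
Note that $(y_{i+1}-y_i)/T_i=2v_{i+1}-v_i$. Hence \eqref{HL} gives
\[
 e_i\ge-CT_i^{7/8},\qquad e_0\le CT^{7/8},\qquad
 e_{i+1}\le e_i-T_id_i+CT_i^{7/8}.
\]
It follows that $|e_i|\le CT_i^{7/8}$ and $d_i\le CT_i^{-1/8}$. At the largest
scale, \eqref{macro} now gives
$\tilde I(v_{i_*})\le o(1)+2\gamma'+\delta'(4+|v_{i_*}|)$ for every fixed
$\delta'>0$. By \eqref{off}, $v_{i_*}\in J(t)$ if $\gamma'$ is small and $n$ is
large.

Suppose that $v_0\notin J(2t)$. Then the segments between $v_i$ and $v_{i+1}$
cover a component $J'$ of $J(2t)\setminus J(t)$. Let $\Delta_i$ be the length of
the part of the $i$th segment that lies in $J'$. On $J'$, Proposition
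\ref{prop:Lambda} gives $|I'(v)-I'(v')|\ge c|v-v'|^{1/\alpha}$ for some
$\alpha>0$. Since $I'$ is nondecreasing,
\[
 d_i\ge\Bigl|\int_{v_i}^{v_{i+1}}\bigl(I'(v_{i+1})-I'(v)\bigr)\dd v\Bigr|
 \ge c\Delta_i^{1+1/\alpha}.
\]
Thus $|J'|\le\sum_i\Delta_i\le CT^{-\alpha/(8+8\alpha)}$. This is false if $T_*$
is large.

\emph{Step 2: proof of (i).} The function
\[
 \hat I(T,y)=\max_{\theta\in[0,1],\,|\theta-\kappa|\le3t}
 \bigl[(\theta-\kappa)y-T(\Lambda(\theta)-\Lambda(\kappa))\bigr]
\]
is $Ct$-Lipschitz, with $C$ independent of $t$. It equals $T\tilde I(y/T)$ when
$y/T\in J(3t)$. Put $r=|n_1-n_2|+|s_1-s_2|$ and $T=\lceil T_*+Lr\rceil$, and let
$s'$ be optimal for $(n_1,s_1,T)$. If $\gamma$ is small in terms of $L$ and
$\gamma'$, Step 1 gives $(s'-s_1)/T\in J(2t)$. If $L$ is large in terms of $t$,
then also $(s'-s_2)/(T+n_2-n_1)\in J(3t)$. Two applications of \eqref{HL} yield
\begin{align*}
 w_{n_2}(s_2)&\ge w_{n_1-T}(s')-\hat I(T+n_2-n_1,s'-s_2)-CT^{7/8}\\
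 &\ge w_{n_1}(s_1)-Ctr-CT^{7/8}.
\end{align*}
Choose $t$ with $Ct\le\delta/2$, and use $CT^{7/8}\le C_\delta+\delta r/2$. By
symmetry, (i) follows.

Assertion (ii) follows from (i) when $j+|s|\le\gamma n$. Otherwise it follows
from \eqref{macro}, applied with a parameter much smaller than $\delta\gamma$.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{prop:conv}
Let $\kappa\in(0,\kappa_*]$, and suppose that some law in $\mathcal P$ satisfies
\eqref{rate}. Then there is a QSD $\nu_\kappa$ with survival factor
$\e^{\Lambda(\kappa)}$ such that, for $\mu\in\mathcal P$, we have
$\mu_n\to\nu_\kappa$ if and only if \eqref{rate} holds.
\end{proposition}

\begin{proof}
Let $\mu\in\mathcal P$ satisfy \eqref{rate}, and put $a_n=h_n^\mu(1)$.
Proposition \ref{prop:ratio}(ii) says that, for large $n$,
\begin{equation}\label{dom}
 h_{n-j}^\mu(t)\le C_\delta\,\e^{j(\delta-\Lambda(\kappa))}t^{\kappa-\delta}a_n,
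 \qquad0\le j\le n,\ 0\le t\le1.
\end{equation}
With \eqref{sand}, this shows that for each $k$ the functions
$H_{n-k}^\mu/a_n$ are bounded and equicontinuous on the functions supported in
any given finite set. Any subsequential limit $(H_k)_{k\ge0}$ is harmonic by
Lemma \ref{lem:H} and bounded convergence. It is $\kappa$-regular by Proposition
\ref{prop:ratio}(i), and $H_0(\delta_0)=1$. By Proposition \ref{prop:uniq}, the
limit depends neither on the subsequence nor on $\mu$. Thus
\begin{equation}\label{Phi}
 H_n^\mu/a_n\longrightarrow\Phi_\kappa,\qquad
 \E\Phi_\kappa(u_1)=\e^{\Lambda(\kappa)}\Phi_\kappa(u),
\end{equation}
where $\Phi_\kappa\in\mathcal H$ depends only on $\kappa$.

We next prove tightness of the sub-probability measures
$\hat\mu_n=\mu P_n^0/a_n$. By \eqref{dom},
\[
 \hat\mu_n(\|\eta\|\ge N)\le2h_n^\mu(1/N)/a_n\le CN^{-\kappa/2}.
\]
For the diameter, let $|z|=D\ge1$ and $j=\min(n,\lfloor(D-1)/2\rfloor)$. Let
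$u_j$ and $u_j'$ be the dual chains from $\delta_0$ and $\delta_z$ in the same
environment. They are independent, and the chain from $\delta_0+\delta_z$ is
their sum. For $H\in\mathcal H$, we have
$H(u)+H(u')-H(u+u')\le\min(H(u),H(u'))$. Therefore
\begin{align*}
 \sum_x\P_\mu\bigl(\eta_n(x)>0,\ \eta_n(x+z)>0\bigr)
 &=H_n^\mu(\delta_0)+H_n^\mu(\delta_z)-H_n^\mu(\delta_0+\delta_z)\\
 &\le\bigl(\E H_{n-j}^\mu(u_j)^{1/2}\bigr)^2\\
 &\le C_\delta b_j^2\,
 \e^{j(\delta-\Lambda(\kappa)+2\Lambda((\kappa-\delta)/2))}a_n,
\end{align*}
by \eqref{dom} and \eqref{poly}. Lemma \ref{lem:gap} gives
$\hat\mu_n(\diam\eta=D)\le Cb_D\e^{-c\min(D,n)}$.

We use this bound for $D\le\e^{\gamma n}$, with $\gamma$ small. For larger $D$,
we use $\diam\eta_n\le\diam\eta_0+2n$. Since $\mu\in\mathcal P$, the quantity
$\E_\mu[\#\supp\eta_n;\diam\eta_n>\e^{\gamma n}]$ decays faster than any
exponential, whereas $a_n\ge\e^{-Cn}$. Consequently,
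\[
 \lim_{D\to\infty}\limsup_n\int_{\{\diam\eta>D\}}\#\supp\eta\,\dd\hat\mu_n=0.
\]
So $(\hat\mu_n)$ is tight and $\#\supp\eta$ is uniformly integrable. Every limit
point $\hat\nu$ satisfies $H_{\hat\nu}=\Phi_\kappa$. By Lemma \ref{lem:H} and
\eqref{Phi}, it is unique and non-zero, and
$\hat\nu P_1^0=\e^{\Lambda(\kappa)}\hat\nu$. As $\mathcal X$ is countable,
$\mu_n$ converges in total variation to
$\nu_\kappa:=\hat\nu/\hat\nu(\mathcal X)$.

Conversely, if $\mu$ is any law with $\mu_n\to\nu_\kappa$, then
\begin{equation}\label{ratio}
 \frac{\P_\mu(\tau>n+1)}{\P_\mu(\tau>n)}=\P_{\mu_n}(\tau>1)
 \longrightarrow\e^{\Lambda(\kappa)},
\end{equation}
which implies \eqref{rate}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Tail criteria}

The following lemma adapts the concentration argument of
\cite[Section 4]{Li26} to the estimates of Lemma \ref{lem:surv}.

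\begin{lemma}\label{lem:tail}
Let $\mu\in\mathcal P$. Then \eqref{rate} is equivalent to \eqref{tail} if
$0<\kappa<\kappa_*$, and to \eqref{mom} if $\kappa=\kappa_*$.
\end{lemma}

\begin{proof}
Put $Y=(1+\diam\eta)^d$, which has all moments under $\mu$. Since
$\|\eta\|\le|\eta|\le Y\|\eta\|$, we may replace $|\eta|$ by $\|\eta\|$ in
\eqref{tail} and \eqref{mom}. By Lemma \ref{lem:surv},
\begin{equation}\label{Y}
 \P_\eta(\tau>n)\le b_n\e^{n\Lambda(\theta)}Y\|\eta\|^\theta,
 \qquad0<\theta\le1.
\end{equation}
Each of the conditions in the lemma implies that
$\int Y\|\eta\|^a\dd\mu<\infty$ for all $a<\kappa$. For \eqref{rate}, this uses
Lemma \ref{lem:moments}. In turn, these moments and \eqref{Y} give
$\limsup_nn^{-1}\log\P_\mu(\tau>n)\le\Lambda(\kappa)$. In view of \eqref{univ},
this settles the case $\kappa=\kappa_*$.

Let $\kappa<\kappa_*$ and $v=-\Lambda'(\kappa)>0$. If \eqref{tail} holds, then
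\eqref{low} gives
\[
 \P_\mu(\tau>n)\ge\mu(\|\eta\|\ge\e^{vn})\,\e^{-nI(-v)-o(n)}
 =\e^{n\Lambda(\kappa)+o(n)},
\]
and \eqref{rate} follows.

Conversely, assume \eqref{rate}. The finite moments show that the lower limit in
\eqref{tail} is at least $\kappa$. Fix $\delta\in(0,v)$, a small $t>0$, and
$a\in(\kappa-t,\kappa)$. Apply \eqref{Y} with $\theta=\kappa+t$ on
$\{\|\eta\|<\e^{(v-\delta)n}\}$, and with $\theta=\kappa-t$ on
$\{\|\eta\|>\e^{(v+\delta)n}\}$. The contributions of these two sets to
$\P_\mu(\tau>n)$ have exponential rates at most
\[
 \Lambda(\kappa\pm t)+(\kappa\pm t-a)(v\mp\delta)
 \le\Lambda(\kappa)-t\delta+o(t)+2v(\kappa-a).
\]
Here we used the differentiability of $\Lambda$. These rates are smaller than
$\Lambda(\kappa)$ if $t$ is small and $a$ is then close to $\kappa$. On the
remaining set, use \eqref{Y} with $\theta=\kappa$ and H\"older's inequality:
\[
 \e^{n\Lambda(\kappa)+o(n)}\le C_\delta b_n\,
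 \e^{n\Lambda(\kappa)+\kappa(v+\delta)n}\,
 \mu\bigl(\|\eta\|\ge\e^{(v-\delta)n}\bigr)^{1-\delta}.
\]
The upper limit in \eqref{tail} is therefore at most
$\kappa(v+\delta)/((1-\delta)(v-\delta))$. Let $\delta\to0$.
\end{proof}

\subsection{The diameter under a QSD}

\begin{lemma}\label{lem:diam}
Let $\nu$ be a QSD with survival factor $\rho=\e^{\Lambda(\kappa)}$, where
$\kappa\in(0,\kappa_*]$. Then $\nu(\diam\eta=D)\le C\e^{-cD}$.
\end{lemma}

\begin{proof}
Let $D\ge3$ and $j=\lfloor(D-1)/2\rfloor$. Attach the offspring numbers and
displacements, as well as the environment, to the space-time sites. For a fixed
initial configuration $\eta$, the variable $\eta_j(x)$ then depends only on the
randomness within distance $j$ of $x$. Hence the restrictions of $\eta_j$ to
sets at mutual distances at least $D$ are independent under $\P_\eta$.

Let $E_x$ be the event that at time $j$ the site $x$ is occupied and no site at
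distance greater than $2D$ from $x$ is occupied. At most $b_{2D}$ of these events
occur together, so $\sum_x\P_\eta(E_x)\le b_{2D}\P_\eta(\tau>j)$. If
$\diam\eta_j=D$, then $E_x$ occurs and $x+z$ is occupied, for some $x$ and some
$z$ with $|z|=D$. These two events are independent. By \eqref{up},
\[
 \P_\eta(\diam\eta_j=D)\le b_Db_{2D}b_j\,G(\eta)\,\P_\eta(\tau>j),
 \qquad G(\eta):=\e^{j\Lambda(\kappa/2)}\|\eta\|^{\kappa/2}.
\]
Integrate with respect to $\nu$, using this bound on $\{G\le\e^{-\delta j}\}$:
\[
 \rho^j\nu(\diam\eta=D)\le b_Db_{2D}b_j\,\e^{-\delta j}\rho^j
 +\nu(G>\e^{-\delta j}).
\]
Lemma \ref{lem:moments} applies to $\nu$. By Markov's inequality, the last term
is at most $C_\delta\exp\{j(2-\delta)(\Lambda(\kappa/2)+\delta)\}$. For small
$\delta$, Lemma \ref{lem:gap} bounds this by $C\e^{-cj}\rho^j$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:qsd} and \ref{thm:doa}}

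\begin{proof}[Proof of Theorem \ref{thm:qsd}]
Fix $\kappa\in(0,\kappa_*]$. Let $\mu$ be the law of $N$ particles on one site,
where $\P(N\ge k)=k^{-\kappa}$. By Lemma \ref{lem:tail}, it satisfies
\eqref{rate}. Proposition \ref{prop:conv} then provides $\nu_\kappa$.

Let $\nu$ be any QSD, with survival factor $\rho$. Almost sure extinction gives
$\rho<1$, and \eqref{univ} gives $\rho\ge\e^{\Lambda(\kappa_*)}$. Hence
$\rho=\e^{\Lambda(\kappa)}$ for a unique $\kappa\in(0,\kappa_*]$. By Lemma
\ref{lem:diam}, the diameter has an exponential moment under $\nu$, so
$\nu\in\mathcal P$. As $\nu$ satisfies \eqref{rate}, its conditional laws
converge to $\nu_\kappa$. They all equal $\nu$, so $\nu=\nu_\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:doa} and Corollary \ref{cor:yag}]
Assertions (i) and (ii) follow from Proposition \ref{prop:conv} and Lemma
\ref{lem:tail}. If $\mu_n$ converges to a probability measure $\nu$, then passing
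to the limit in $\mu_{n+1}=\mu_nP_1^0/\P_{\mu_n}(\tau>1)$ shows that $\nu$ is a
QSD. By Theorem \ref{thm:qsd}, it is one of the $\nu_\kappa$. Finally, point
masses belong to $\mathcal P$ and satisfy \eqref{mom}. The corollary therefore
follows from (ii) and \eqref{ratio}.
\end{proof}

\end{document}
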